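# A direct proof that ergodic actions give finitely summable spectral triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriel and Grensing showed that an ergodic action of an $n$-dimensional compact Lie group on a unital C\*-algebra yields $n^+$-summable spectral triples. Their proof rests on two theorems of Høegh-Krohn, Landstad and Størmer and on Weyl's law. We give a short, self-contained proof that uses none of these. It consists of bounding one integral, $\int_G|\langle\xi,U_g\xi\rangle|^2\,dg$, from below and from above. One such comparison shows that the invariant state is a trace, and a second counts the eigenvalues of the Dirac operator.

## 1. The theorem

Let $G$ be a compact Lie group of dimension $n\ge1$, not necessarily connected, with Haar probability measure $dg$. Fix any basis $X_1,\dots,X_n$ of its Lie algebra. Let $\alpha$ be a strongly continuous action of $G$ on a unital C\*-algebra $A$. Assume that $\alpha$ is *ergodic*, meaning that its only fixed points are the scalars. Then
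$$\int_G\alpha_g(a)\,dg=\tau(a)1 \tag{1}$$
defines the unique invariant state $\tau$. Let $\mathcal A$ be the $*$-algebra of smooth elements, and let $\delta_j$ be the derivation of $\mathcal A$ given by $X_j$.

A *covariant representation* is a Hilbert space $H_0$ with a unital $*$-representation of $A$ and a strongly continuous unitary representation $U$ of $G$ such that $U_gaU_g^*=\alpha_g(a)$. The generators $\partial_j=dU(X_j)$ are skew-symmetric operators on the space $H_0^\infty$ of smooth vectors. The basic example is the GNS space $L^2(A,\tau)$, where
$$\langle[a],[b]\rangle=\tau(a^*b),\qquad a[b]=[ab],\qquad U_g[b]=[\alpha_g(b)].$$

Let $S$ be the usual spinor space [DD, §2]. It carries skew-adjoint matrices $F_1,\dots,F_n$ with $F_j^2=-1$ and $F_jF_l=-F_lF_j$ for $j\ne l$. For even $n$ it has a grading $\gamma_S$ that anticommutes with each $F_j$. It also carries an antiunitary $J_S$ with
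$$J_S^2=\varepsilon_J,\qquad J_SF_j=\varepsilon_DF_jJ_S,\qquad J_S\gamma_S=\varepsilon_\gamma\gamma_SJ_S,$$
where the signs are as follows.

| $n \bmod 8$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $\varepsilon_J$ | + | + | − | − | − | − | + | + |
| $\varepsilon_D$ | + | − | + | + | + | − | + | + |
| $\varepsilon_\gamma$ | + | | − | | + | | − | |

Given a covariant representation, put $H=H_0\otimes S$, with $A$ and $G$ acting on the first factor, and define
$$D=\sum_{j=1}^n\partial_j\otimes F_j,\qquad \operatorname{dom}D=H_0^\infty\otimes S .$$

A spectral triple is *$n^+$-summable* if the sum of the $p$ largest eigenvalues of $(1+\overline D^2)^{-1/2}$ is $O(p^{1-1/n})$. For $n=1$ the bound is, as usual, $O(\log p)$; see [FG, §2].

**Theorem.** *The state $\tau$ is a trace. Let $H_0$ be a covariant representation with vectors $\xi_1,\dots,\xi_k$ such that $A\xi_1+\dots+A\xi_k$ is dense. Then the following hold.*

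**(a)** *$D$ is essentially selfadjoint and has an orthonormal basis of eigenvectors. For each $R\ge0$, the number of eigenvalues in $[-R,R]$, counted with multiplicity, is at most*
$$K\,k\,(1+R)^n,$$
*where $K$ depends only on $G$ and the basis $(X_j)$.*

**(b)** *$(A,H,\overline D)$ is an $n^+$-summable spectral triple. It is even when $n$ is even.*

**(c)** *For $H_0=L^2(A,\tau)$, the triple has a real structure with the signs above and satisfies the first order condition.*

This contains both parts of the main theorem of Gabriel and Grensing [GG, Theorem 5.4]. Their first part is the case $H_0=L^2(A,\tau)$, where $k=1$ and $\xi_1=[1]$. Their second part asserts (b) when $H_0^\infty$ is a finitely generated projective $\mathcal A$-module. Since $H_0^\infty$ is dense, any finite set of module generators serves as $\xi_1,\dots,\xi_k$.

## 2. Previous work and what is new

The operator $D$ was considered by Rieffel [R1]. The proof in [GG] imports three substantial results:

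1. The state $\tau$ is a trace [HLS, Theorem 4.1]. Pinzari [P] gave another proof, through quasitensor functors and the growth of dimensions of representations.
2. The multiplicity of an irreducible representation in $A$ is at most its dimension [HLS, Proposition 2.1].
3. A Dirac operator on the closed manifold $G$ is $n^+$-summable, by elliptic theory and Weyl's law.

It then compares $D$ with the Dirac operator of $G$ on each isotypic component, with a separate reduction for projective modules.

I know of no other proof. Fathizadeh and Gabriel [FG] extend the same method to Hodge–de Rham operators. Rieffel [R2, §1] reproves the formal properties of $D$, but for compactness of the resolvent he refers to the "somewhat indirect" proof in [GG]. Latrémolière [L] also quotes [GG] for this fact.

The present proof is new in the following respects.

- **It uses none of (1)–(3).** Result (1) is proved in a few lines, without modular theory or dimension formulas. Result (2) is not needed, and follows as a by-product. Result (3) is replaced by the fact that a ball of radius $r$ in $G$ has volume of order $r^n$.
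- **One argument proves both parts of the theorem.** It needs only a finite cyclic set and never uses projectivity. It also avoids an unjustified step in the arXiv version of [GG] (see Remark 2).
- **The eigenvalue bound is uniform** over all ergodic actions and all covariant representations with $k$ generators.

Apart from elementary operator theory and Lie theory, we use only the basic form of the Peter–Weyl theorem:

> **(PW)** In a strongly continuous representation of $G$ on a Banach space, the vectors whose orbits span finite-dimensional spaces are smooth and dense. A unitary representation is an orthogonal sum of finite-dimensional ones.

Several ideas are borrowed. Playing polynomial against exponential growth to obtain a trace is the strategy of [HLS] and [P]. Lemma 1 is a form of the uncertainty principle. Lemma 3 is modelled on the Murray–von Neumann fact that a module with $k$ generators has dimension at most $k$. Steps 1, 3 and 4 of Section 4 are the routine verifications of [GG] and [R2], included for completeness.

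## 3. Three lemmas

For a vector $\xi$ in a unitary representation of $G$, put
$$I(\xi)=\int_G|\langle\xi,U_g\xi\rangle|^2\,dg .$$
If $\xi$ is smooth, put $\|\nabla\xi\|^2=\sum_j\|\partial_j\xi\|^2$.

**Lemma 1.** *There is a constant $C$, depending only on $G$ and $(X_j)$, such that for every smooth $\xi$ and every $R\ge1$,*
$$\|\nabla\xi\|\le R\|\xi\|\quad\Longrightarrow\quad\|\xi\|^4\le CR^n\,I(\xi).$$

*Proof.* Let $g=\exp\big(\sum_j t_jX_j\big)$, where $t\in\mathbb R^n$ and $|t|\le 1/(2R)$. Integrating along the one-parameter subgroup gives
$$\|U_g\xi-\xi\|\le\Big\|\sum_j t_j\partial_j\xi\Big\|\le|t|\,\|\nabla\xi\|\le\tfrac12\|\xi\| .$$
Hence $|\langle\xi,U_g\xi\rangle|\ge\frac12\|\xi\|^2$. Near $0$, the exponential map is a chart in which Haar measure has a continuous positive density. So these $g$ form a set of measure at least $cR^{-n}$, with $c>0$ independent of $R$. Take $C=4/c$. ∎

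The upper bounds on $I$ come from ergodicity. In a covariant representation we have $U_g^*x^*yU_g=\alpha_{g^{-1}}(x^*y)$, so (1) gives
$$\int_G\langle xU_g\xi,\;yU_g\eta\rangle\,dg=\tau(x^*y)\,\langle\xi,\eta\rangle\qquad(x,y\in A). \tag{2}$$

**Lemma 2.** *The state $\tau$ is a trace.*

*Proof.* Work in $L^2(A,\tau)$. For $y\in\mathcal A$ we have $\langle[y],U_g[y]\rangle=\langle[1],y^*U_g[y]\rangle$. By Cauchy–Schwarz and (2),
$$I([y])\le\int_G\|y^*U_g[y]\|^2\,dg=\tau(yy^*)\,\tau(y^*y).$$
Lemma 1 therefore gives, for $R\ge1$,
$$\|\nabla[y]\|\le R\|[y]\|\quad\Longrightarrow\quad\tau(y^*y)\le CR^n\,\tau(yy^*). \tag{3}$$

We remove the factor $CR^n$ by taking long products. Let $a\in A$ have an orbit that spans a finite-dimensional space $V$. Since $V$ has an invariant inner product, each $\delta_j$ is diagonalizable on $V$. Let $L\ge1$ bound the moduli of the eigenvalues of all the $\delta_j|_V$. For $g_1,\dots,g_m\in G$ put
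$$y=\alpha_{g_1}(a)\,\alpha_{g_2}(a)\cdots\alpha_{g_m}(a).$$

Fix $j$ and expand each factor in eigenvectors of $\delta_j$. By the Leibniz rule, $[y]$ is a sum of eigenvectors of $\partial_j$ with eigenvalues of modulus at most $mL$. Distinct eigenspaces of the skew-symmetric operator $\partial_j$ are orthogonal, so $\|\partial_j[y]\|\le mL\|[y]\|$. Thus (3) applies with $R=\sqrt n\,Lm$.

Now integrate the conclusion of (3) over $G^m$. In $y^*y$, integrate over $g_1$ first, then over $g_2$, and so on. By (1), each step replaces the middle factor $\alpha_{g_i}(a^*a)$ by the scalar $\tau(a^*a)$. Treat $yy^*$ in the opposite order. We obtain
$$\tau(a^*a)^m\le C(\sqrt n\,Lm)^n\,\tau(aa^*)^m .$$
Taking $m$-th roots and letting $m\to\infty$ gives $\tau(a^*a)\le\tau(aa^*)$. By (PW) this holds for all $a\in A$. Replacing $a$ by $a^*$ gives equality, and polarization shows that $\tau$ is a trace. ∎

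**Lemma 3.** *Let $E$ be a covariant representation in which $A\xi_1+\dots+A\xi_k$ is dense. If the entries of $\psi=(\psi_1,\dots,\psi_N)\in E^N$ are orthonormal, then*
$$I(\psi)\le kN$$
*for the diagonal action of $G$ on $E^N$.*

*Proof.* For $x\in M_N(A)$ write $\tau_N(x)=\sum_i\tau(x_{ii})$. By (2) and orthonormality,
$$\int_G\|xU_g\psi\|^2\,dg=\sum_{i,j,l}\tau(x_{ij}^*x_{il})\langle\psi_j,\psi_l\rangle=\tau_N(x^*x). \tag{4}$$
We apply this to a matrix $x$ that almost fixes $\psi$ and has trace at most $k$.

Let $\epsilon>0$, and regard $\xi=(\xi_1,\dots,\xi_k)$ as a column. Choose an $N\times k$ matrix $a$ over $A$ with $\|\psi-a\xi\|\le\epsilon$, and put
$$x=aa^*(aa^*+\epsilon^2)^{-1}=a(a^*a+\epsilon^2)^{-1}a^* .$$
Then $0\le x\le1$, and $\|(1-x)a\|^2=\|\epsilon^4aa^*(aa^*+\epsilon^2)^{-2}\|\le\epsilon^2$. Hence
$$\|\psi-x\psi\|\le\|(1-x)(\psi-a\xi)\|+\|(1-x)a\xi\|\le\epsilon(1+\|\xi\|).$$
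Since $\tau$ is a trace,
$$\tau_N(x^2)\le\tau_N(x)=\tau_k\big((a^*a+\epsilon^2)^{-1}a^*a\big)\le k .$$
As $x=x^*$ and $\|\psi\|^2=N$, Cauchy–Schwarz and (4) give
$$\int_G|\langle x\psi,U_g\psi\rangle|^2\,dg\le N\int_G\|xU_g\psi\|^2\,dg\le kN .$$
As $\epsilon\to0$ we have $x\psi\to\psi$, so the left side tends to $I(\psi)$. ∎

## 4. Proof of the theorem

The trace property is Lemma 2.

**Step 1: selfadjointness.** The operator $D$ is symmetric because $\partial_j$ and $F_j$ are both skew-symmetric. By (PW), $H_0$ is an orthogonal sum of finite-dimensional invariant subspaces $W\subset H_0^\infty$, and $D$ preserves each $W\otimes S$. So $H$ has an orthonormal basis of eigenvectors of $D$, with real eigenvalues. The ranges of $D\pm i$ contain this basis. Hence $\overline D$ is selfadjoint, and it is diagonal in this basis.

**Step 2: counting eigenvalues.** On $\operatorname{dom}D$, the Clifford relations give
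$$D^2=-\sum_j\partial_j^2\otimes1+\sum_{j<l}[\partial_j,\partial_l]\otimes F_jF_l .$$
Each $[\partial_j,\partial_l]$ is a linear combination of the $\partial_i$, with the structure constants as coefficients. So there is $\beta\ge1$, depending only on the structure constants, such that
$$\|\nabla\varphi\|^2\le\|D\varphi\|^2+\beta\|\varphi\|\,\|\nabla\varphi\|\qquad(\varphi\in\operatorname{dom}D).$$
It follows that $\|\nabla\varphi\|\le\|D\varphi\|+\beta\|\varphi\|$.

Let $\psi_1,\dots,\psi_N$ be distinct members of the eigenbasis with eigenvalues in $[-R,R]$. Then $\psi=(\psi_1,\dots,\psi_N)\in H^N$ satisfies $\|\nabla\psi\|\le(R+\beta)\|\psi\|$. Put $s=\dim S$. Tensoring the $\xi_i$ with a basis of $S$ gives $ks$ vectors that generate a dense $A$-submodule of $H$. Lemmas 1 and 3 now give
$$N^2=\|\psi\|^4\le C(R+\beta)^n\,I(\psi)\le C(R+\beta)^n\,ks\,N .$$
This proves (a), with $K=Cs\beta^n$.

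List the eigenvalues so that $|\lambda_1|\le|\lambda_2|\le\cdots$. By (a) we have $p\le Kk(1+|\lambda_p|)^n$, so $(1+\lambda_p^2)^{-1/2}=O(p^{-1/n})$. Thus $(1+\overline D^2)^{-1/2}$ is compact, and summing over $p$ gives $n^+$-summability.

**Step 3: commutators and grading.** The algebra $\mathcal A$ is dense by (PW). For $a\in\mathcal A$, the identity $U_ga\xi=\alpha_g(a)U_g\xi$ shows that $a$ preserves $H_0^\infty$ and that
$$[D,a]=\sum_j\delta_j(a)\otimes F_j . \tag{5}$$
This operator is bounded, so $a$ is continuous for the graph norm of $D$. Hence $a$ preserves $\operatorname{dom}\overline D$, and (5) holds there.

For even $n$, the grading $\gamma=1\otimes\gamma_S$ commutes with $A$, preserves $\operatorname{dom}D$ and anticommutes with $D$. It therefore anticommutes with $\overline D$. This proves (b).

**Step 4: the real structure.** Let $H_0=L^2(A,\tau)$. By Lemma 2, $J_0[a]=[a^*]$ defines an antiunitary involution. It commutes with every $U_g$, so it preserves $H_0^\infty$ and commutes with every $\partial_j$. The antiunitary $J=J_0\otimes J_S$ therefore preserves $\operatorname{dom}D$ and satisfies
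$$J^2=\varepsilon_J,\qquad JD=\varepsilon_DDJ,\qquad J\gamma=\varepsilon_\gamma\gamma J\quad(n\text{ even}).$$
The middle relation passes to $\overline D$.

For $b\in A$, the operator $Jb^*J^{-1}$ is right multiplication, $[c]\otimes v\mapsto[cb]\otimes v$. It commutes with $A\otimes\operatorname{End}(S)$ acting on the left. So $[a,Jb^*J^{-1}]=0$ for all $a\in A$. By (5), also
$$\big[[\overline D,a],Jb^*J^{-1}\big]=0\qquad(a\in\mathcal A),$$
which is the first order condition. This proves (c). ∎

## 5. Remarks

**1. The multiplicity bound.** Suppose that $H_0$ contains $m$ orthogonal copies of an irreducible representation of dimension $d$ and character $\chi$. Let $\psi$ list an orthonormal basis of their sum. Then $\langle\psi,U_g\psi\rangle=m\chi(g)$, so $I(\psi)=m^2$. Lemma 3 gives $m^2\le kmd$, that is, $m\le kd$. For $L^2(A,\tau)$ this is the bound of [HLS, Proposition 2.1]. Equality holds for $A=C(G)$ and $H_0=L^2(G)^k$, so Lemma 3 is sharp.

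**2. Projective modules.** In the arXiv version of [GG], the second part of the theorem is deduced from a covariant inclusion $H_0\subset L^2(A,\tau)^k$, which is inferred from projectivity. Such an inclusion need not exist. For example, take $A=\mathbb C$, and let the circle group act on $H_0=\mathbb C$ by a nontrivial character. Lemma 3 avoids this difficulty because it requires no compatibility between the generators $\xi_i$ and the group.
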